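\documentclass[notitlepage,aps,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Mp}{M_{Pl}}
\newcommand{\GeV}{{\rm \ GeV}}

\begin{document}

\title{Leptogenesis via Inflaton Mass Terms Beyond the Threshold Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the asymmetry generated in a homogeneous complex inflaton by a lepton number-violating mass term $A\Phi^2$, keeping the self-interaction $\lambda|\Phi|^4$ throughout. Existing analytical results neglect it at late times and require $A$ to be below a threshold $A_{th}$. We remove both restrictions. The direction of oscillation obeys a pendulum equation with the single parameter $q=A/12A_{th}$ and is driven towards the heavier mass eigenstate. The asymmetry then acquires a non-integer power of the ratio of two time scales, even for $A<A_{th}$. For $A>3A_{th}$ it changes sign log-periodically, and at large $q$ it is suppressed by $e^{-\pi\sqrt q/2}$. We also obtain the baryon isocurvature response and estimate when the condensate remains homogeneous.
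\end{abstract}

\maketitle

\section{Introduction}

The Affleck-Dine (AD) mechanism \cite{ad} is particularly economical when the scalar which carries the asymmetry is the inflaton \cite{hk,cline}. Lloyd-Stubbs and McDonald showed that a symmetry-breaking mass term is sufficient for this purpose \cite{lm1} (see \cite{bgr} for an earlier use of a mass splitting). The asymmetry of the condensate oscillates about zero, but inflaton decay leaves a non-zero remainder. In \cite{lm2} they applied this to leptogenesis in non-minimally coupled inflation and calculated the baryon asymmetry and its isocurvature perturbation. The mechanism has since been used in models of neutron oscillations, neutrino mass and dark matter \cite{mo1,mo2,bdo}.

The analytical results of these papers rest on the threshold approximation. The phase of the field is frozen while the quartic term dominates the potential, and the quartic term is discarded afterwards. The asymmetry is then proportional to $\sin 2\theta_0$, where $\theta_0$ is the initial phase. The condition given for this in \cite{lm1,lm2} is $A<A_{th}=m^4/16\lambda\Mp^2$. For larger $A$, the only results we know of are numerical solutions, which show a suppression of the asymmetry oscillations \cite{lm1}.

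In this paper we solve the same field equations analytically on both sides of the threshold. The quartic term makes an elliptical orbit precess. In a matter-dominated background the resulting restoring force on the phase falls exactly as fast as $H^2$, so it remains relevant long after the quartic term has become a small part of the energy density. We find that $\sin2\theta_0$ is replaced by a factor $F$, given in Eq.~(\ref{main}), which scales as $\epsilon^{\sigma}$. Here $\epsilon$ is the duration of the quartic era in units of the asymmetry oscillation time, and $\sigma(1-\sigma)=A/12A_{th}$.

The paper is organised as follows. Section II defines the model. Section III derives the equations for the precession, and Section IV obtains the asymmetry from them. Section V examines the assumption of homogeneity, which we share with \cite{lm1,lm2}. Section VI treats isocurvature perturbations and Section VII gives our conclusions.

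\section{The Model}

\subsection{Field Equations}

The inflaton has lepton number $-2$ and potential
\begin{equation}
V=m^2|\Phi|^2+\lambda|\Phi|^4-A(\Phi^2+\Phi^{\dagger 2}),\qquad 0<A\ll m^2 .
\end{equation}
With $z=\sqrt2\,\Phi=\phi_1+i\phi_2$ and decay rate $\Gamma_\Phi$, the field equations of \cite{lm2} are
\begin{equation}\label{eom}
\ddot z+\gamma\dot z+(m^2+\lambda|z|^2)z=2A\bar z,\qquad \gamma=3H+\Gamma_\Phi .
\end{equation}
The heavier eigenstate is $\phi_2$ and the mass splitting is $\omega=2A/m$. The lepton number density is $n_L=2j$, where $j={\rm Im}(\bar z\dot z)$.

The mass term takes over from the quartic term at amplitude $\phi_*=m/\sqrt\lambda$, when $H=H_*=m^2/2\sqrt\lambda\Mp$. We assume that $\Gamma_\Phi\ll H_*$ and that the non-minimal coupling becomes negligible at an amplitude well above $\phi_*$. At that time the field oscillates along a line through the origin at angle $\theta_0$. The calculation is then the same in the metric and Palatini formalisms. The asymmetry is odd in $\theta_0$ and has period $\pi$, so we take $0<\theta_0<\pi/2$.

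The dynamics before decay depends on two parameters,
\begin{equation}
\Lambda=\frac{\sqrt\lambda\Mp}{m}=\frac{m}{2H_*},\qquad
q=\frac{4\lambda A\Mp^2}{3m^4}=\frac{A}{12A_{th}} .
\end{equation}
We expand in $1/\Lambda$ at fixed $q$. The condition $\Lambda\gg1$, that the oscillations are rapid, is also required by the threshold approximation. No restriction is placed on $q$.

\subsection{The Transferred Asymmetry}

Let ${\cal N}$ be the comoving number of inflaton quanta in the quadratic era, before decay. We define $F$ by
\begin{equation}\label{Fdef}
\int\Gamma_\Phi\,a^3n_L\,dt=-2{\cal N}\,\frac{\Gamma_\Phi\omega}{\Gamma_\Phi^2+\omega^2}\,F .
\end{equation}
The threshold approximation gives $F=\sin2\theta_0$. With the reheating convention and sphaleron factor of \cite{lm2}, the baryon asymmetry for $\Gamma_\Phi\ll\omega$ is
\begin{equation}\label{nB}
\frac{n_B}{s}=3.7\times10^{-21}\,\frac{m^2}{A}\left(\frac{T_R}{10^8\GeV}\right)^3\left(\frac{10^{13}\GeV}{m}\right)^2F .
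\end{equation}
As in \cite{lm2}, this assumes that all of the released lepton number reaches the Standard Model sector.\footnote{This must be checked for each decay sector. For example, a Majorana neutrino decaying in vacuum gives leptons and antileptons with equal tree-level probability, whatever its helicity. The transfer efficiency multiplies Eq.~(\ref{nB}) and does not affect $F$.}

We concentrate on $\Gamma_\Phi\ll\omega$. In the opposite case the observed asymmetry requires $A^{1/2}/m\sim10^{-10}$ at $T_R\sim10^8\GeV$ \cite{lm2}, so that $q$ is negligible.

\section{Precession of the Inflaton Condensate}

\subsection{Exact Equations}

The phase of $z$ is not a slow variable, because it jumps each time the field passes close to the origin. We use instead
\begin{equation}
Z=\dot z^2+\left(m^2+\tfrac12\lambda|z|^2\right)z^2-2A|z|^2 .
\end{equation}
Differentiating and using Eq.~(\ref{eom}), we obtain without approximation
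\begin{equation}\label{exact}
\dot Z=ij\,(4A-\lambda z^2)-2\gamma\dot z^2,\qquad
\frac{dj}{dt}=-\gamma j-2A\,{\rm Im}\,z^2 .
\end{equation}
For $\lambda=A=0$, $Z$ is the traceless part of Fradkin's tensor \cite{fradkin}. For $\gamma=0$, Eq.~(\ref{exact}) conserves ${\rm Re}\,Z+\lambda j^2/4A$, which is the known additional integral of the Garnier system \cite{garnier}.

For motion along a line, $z=\phi e^{i\theta}$, we have $Z=2\rho e^{2i\theta}$ up to terms of relative order $A/m^2$, where $\rho$ is the energy density. This does not vanish at the zero crossings. We therefore define the direction of oscillation by $2\theta=\arg Z$.

\subsection{The Pendulum Equation}

Consider first $t\ll1/\omega,\,1/\Gamma_\Phi$. The ellipticity of the orbit is then at most of order $\omega t$, so we can average Eq.~(\ref{exact}) over the anharmonic motion along a line.

The friction term contributes to $\dot\theta$ an amount proportional to $\gamma j(m^2+\lambda\phi^2/2)\phi\dot\phi$. This is a total derivative over one oscillation and averages to zero. The term $4iAj$ changes $\theta$ only by $O(\omega^2t^2)$. What remains is
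\begin{equation}\label{avg}
\dot\theta=-\frac{\lambda\langle\phi^2\rangle}{4\rho}\,j,\qquad
\frac{d}{dt}(a^3j)=-2Aa^3\langle\phi^2\rangle\sin2\theta .
\end{equation}
These equations hold at any amplitude. The averaging error is of relative order $H$ divided by the oscillation frequency. It is $O(1/\Lambda)$ at the crossover, where $\theta$ starts to move, and then falls as $1/t$.

Define $u=m^2\langle\phi^2\rangle/\rho$, which rises from 0 in the quartic era to 1 in the quadratic era. The virial relation $\langle\dot\phi^2\rangle=m^2\langle\phi^2\rangle+\lambda\langle\phi^4\rangle$ gives $\langle\dot\phi^2\rangle=(4-u)\rho/3$, and so $\dot\rho=-(4-u)H\rho$. As time variable we use
\begin{equation}
x=\frac32\ln\frac{\rho a^4}{(\rho a^4)_0},\qquad \dot x=\frac32uH ,
\end{equation}
where $(\rho a^4)_0$ is the constant value deep in the quartic era. The factors $\langle\phi^2\rangle$ now cancel. With a prime for $d/dx$ and $\rho=3\Mp^2H^2$, Eq.~(\ref{avg}) becomes
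\begin{equation}
\theta'=-\frac{\lambda j}{6m^2H},\qquad (a^3j)'=-\frac{4A\Mp^2}{m^2}\,a^3H\sin2\theta .
\end{equation}
Let $\alpha=\pi/2-\theta$ be the angle from the heavy axis. Eliminating $j$, we find
\begin{equation}\label{pend}
\alpha''+f(x)\,\alpha'+\frac q2\sin2\alpha=0,\qquad f=(\ln a^3H)'=\frac13+\frac{2}{3u},
\end{equation}
with $\alpha(0)=\alpha_0=\pi/2-\theta_0$ and $\alpha'(0)=0$.

The restoring force has a constant coefficient through the whole crossover and afterwards. The stable direction is the \emph{heavy} axis, which maximises the potential at fixed $|\Phi|$. The reason is the minus sign in the first of Eqs.~(\ref{avg}): the orbit precesses against its own sense of rotation.

\subsection{The Friction Function}

The action of the radial oscillation is
\begin{equation}
I=\frac1{2\pi}\oint\dot\phi\,d\phi=\frac\rho m\,{}_2F_1\!\left(\tfrac14,\tfrac34;2;-y\right),\qquad y=\frac{4\lambda\rho}{m^4},
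\end{equation}
and $I\propto a^{-3}$. For $y\gg1$ we have $\rho=\kappa\lambda^{1/3}I^{4/3}$. Here $\kappa=\frac14(3\pi/2K)^{4/3}$, and $K=1.8541$ is the complete elliptic integral at squared modulus $1/2$. It follows that
\begin{equation}\label{xI}
e^{2x}=\frac{\rho^3}{\kappa^3\lambda I^4} .
\end{equation}
Both $x$ and $u$ depend only on $y$, so $f(x)$ contains no parameters.

At early times $u\propto a^2$, so $x\simeq3u/4$ and $f\simeq1/2x$. At late times $f=1+O(e^{-2x})$ and $\rho\simeq mI\simeq4\Mp^2/3t^2$. Eq.~(\ref{xI}) then gives
\begin{equation}\label{eps}
x\simeq\ln\frac t{t_0},\qquad t_0=\frac{3\sqrt3\,\pi^2}{16K^2}\frac\Lambda m=0.932\,\frac\Lambda m,\qquad
\epsilon\equiv\omega t_0=1.40\,\frac q\Lambda .
\end{equation}

We will need the bounds
\begin{equation}\label{fb}
f_3(x)<f(x)<f_2(x),\qquad f_b(x)=1+\frac{2}{3\,(e^{2bx/3}-1)} .
\end{equation}
To prove them, set $N=\ln a$, $n=4-u$ and $\eta=y/(1+y)$. From $n=3I/(yI_y)$ and the hypergeometric equation $y(1+y)I_{yy}=-3I/16$ we obtain
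\begin{equation}
\frac{du}{dN}=\frac{n^3\eta}{16}-n(1-u),\qquad \frac{d\eta}{dN}=-n\eta(1-\eta).
\end{equation}
Let $D_b=du/dN-bu(1-u)$. We differentiate $D_b$ and then eliminate $\eta$ using $D_b=0$, which gives
\begin{equation}
\left.\frac{dD_2}{dN}\right|_{D_2=0}=-\frac{u^3(1-u)(44+u)}{n^2}<0,\qquad
\left.\frac{dD_3}{dN}\right|_{D_3=0}=\frac{4u(1-u)^2(4+31u+u^2)}{n^2}>0 .
\end{equation}
Thus $D_2$ can cross zero only downwards, and $D_3$ only upwards.

At late times the series for $I$ gives $du/dN=[3-y/2+O(y^2)]\,u(1-u)$, so that $D_2>0>D_3$. These signs must therefore hold at all earlier times. They are equivalent to $4/3<-[\ln(1-u)]'<2$. Integrating gives $e^{-2x}<1-u<e^{-4x/3}$, which is Eq.~(\ref{fb}).

\subsection{Late-Time Evolution}

For $t\gg t_0$ each orbit is a nearly harmonic ellipse, of any ellipticity. Then $\langle\dot z^2\rangle=m^2\langle z^2\rangle=Z/2$, up to relative corrections $O(t_0^2/t^2)$ and $O(A/m^2)$. Define
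\begin{equation}
X+iY=\frac Z{2\rho},\qquad S=\frac{mj}\rho,\qquad X^2+Y^2+S^2=1 .
\end{equation}
Averaging Eq.~(\ref{exact}) and using $\dot\rho=-\gamma\rho$, we find
\begin{equation}\label{stokes}
\dot X=gSY,\qquad \dot Y=(\omega-gX)S,\qquad \dot S=-\omega Y,\qquad g=\frac{\lambda\rho}{2m^3}.
\end{equation}
With constant $g$, these are the equations for the polarisation of light in a birefringent Kerr medium, where the instability of one axis is well known \cite{optics}. Here $g=q/\omega t^2$ until the inflaton decays. For $t_0\ll t\ll1/\omega$ they reduce to Eq.~(\ref{pend}) with $f=1$ and $Y=\sin2\alpha$, so the two descriptions overlap.

Since $a^3n_L=2{\cal N}Se^{-\Gamma_\Phi t}$, Eq.~(\ref{Fdef}) is a Laplace transform of $S$. Take a time $t_1$ in the overlap, with $\Gamma_\Phi t_1\ll1$, and transform the last two of Eqs.~(\ref{stokes}) from $t_1$. Eliminating the transform of $Y$ gives
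\begin{equation}\label{sum}
F=Y(t_1)-\frac{\Gamma_\Phi}\omega S(t_1)-\int_{t_1}^\infty gXS\,e^{-\Gamma_\Phi(t-t_1)}dt ,
\end{equation}
apart from corrections which vanish with $\omega t_1$ and $\Gamma_\Phi t_1$.

The integrand is bounded by a constant times $t^{-2}$, so we may take $\Gamma_\Phi\to0$ under the integral. For $\Gamma_\Phi\ll\omega$ the effect of decay on $g$ therefore drops out, and
\begin{equation}\label{abel}
F=-\lim_{\delta\to0^+}\int_0^\infty S\,e^{-\delta\tau}d\tau,\qquad \tau=\omega t,
\end{equation}
where $S$ is the solution without decay.

\section{Analytical Lepton Asymmetry}

\subsection{The General Result}

The energy $\alpha'^2/2+(q/2)\sin^2\alpha$ of the pendulum starts below the top of the barrier and is dissipated with $f\ge1$. Hence $\alpha\to0$ for every $q>0$. Linearising at large $x$,
\begin{equation}\label{asym}
\alpha=Ce^{-\sigma x}+\tilde Ce^{-(1-\sigma)x}+O(e^{-3x\,{\rm Re}\,\sigma}),\qquad
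\sigma=\frac12-\nu,\qquad \nu=\sqrt{\frac14-q}.
\end{equation}
The constants $C$ and $\tilde C$ depend only on $q$ and $\theta_0$. For $\sigma\le1/4$ the second term can be absorbed into the remainder. The case $q=1/4$ is obtained as a limit. Here and below we omit logarithms from error terms.

At $\tau\sim1$ the angle is of order $\epsilon^{{\rm Re}\,\sigma}$, which is small. We may therefore linearise Eq.~(\ref{stokes}) about $X=-1$, whatever the initial phase:
\begin{equation}
\frac{d^2S}{d\tau^2}+\left(1+\frac q{\tau^2}\right)S=0,\qquad Y=-\frac{dS}{d\tau}.
\end{equation}
The solution with $Y\simeq\tau^{-\sigma}$ at small $\tau$ is
\begin{equation}\label{bessel}
S=-\frac{2^\nu\Gamma(1+\nu)}{1-\sigma}\sqrt\tau\,J_\nu(\tau),
\end{equation}
and the other solution follows from $\nu\to-\nu$. With the regulator of Eq.~(\ref{abel}), Weber's integral gives
\[
\int_0^\infty\sqrt\tau\,J_\nu(\tau)\,d\tau=\sqrt2\;\frac{\Gamma(\frac34+\frac\nu2)}{\Gamma(\frac14+\frac\nu2)} .
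\]
We match to Eq.~(\ref{asym}) using $Y=2\alpha$ and $e^{-x}=\epsilon/\tau$. This gives our main result,
\begin{equation}\label{main}
\boxed{\;F=2\left[C\,G(\sigma)\,\epsilon^{\sigma}+\tilde C\,G(1-\sigma)\,\epsilon^{1-\sigma}\right]+O(\epsilon^{3\,{\rm Re}\,\sigma}),\qquad
G(\sigma)=\frac{\Gamma(\frac32-\sigma)\,\Gamma(1-\frac\sigma2)}{2^{\sigma}\,\Gamma(\frac32-\frac\sigma2)} .\;}
\end{equation}

The error shown comes from the cubic terms at $\tau\sim1$. The averaging error is $O(\epsilon^{1+{\rm Re}\,\sigma})$, and the contribution of $t\lesssim t_0$ to Eq.~(\ref{abel}) is $O(\epsilon^2)$. For small $\alpha_0$ the cubic terms carry a factor $\alpha_0^3$, so the result then holds even if $\epsilon^\sigma$ is not small. As a check, $q\to0$ gives $G=1$, $C=\alpha_0$ and $F=2\alpha_0$, which is the threshold value for small $\alpha_0$.

\subsection{Power-Law Suppression: $A<3A_{th}$}

For $0<q<1/4$ the exponent $\sigma$ is real and the first term of Eq.~(\ref{main}) dominates. We can bound $C$ in closed form for every initial phase.

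Let $v=-(\ln\tan\alpha)'$. Eq.~(\ref{pend}) becomes
\begin{equation}\label{ric}
v'=q-fv+v^2\cos2\alpha,\qquad v(0)=0,\qquad \ln\frac C{\tan\alpha_0}=\int_0^\infty(\sigma-v)\,dx .
\end{equation}
Let $v_\ell$ solve the same equation with $\cos2\alpha$ replaced by 1, which is the problem for small $\alpha_0$. Since $f\ge1$ and $q-\sigma+\sigma^2=0$, comparison of first-order equations gives $0<v\le v_\ell<\sigma$ for $x>0$. The difference $\Delta=v_\ell-v$ satisfies
\begin{equation}
\Delta'=-(f-v-v_\ell)\Delta+2v^2\sin^2\alpha\le-(1-2\sigma)\Delta+2\sigma v\sin^2\alpha .
\end{equation}
Since $v\,dx=-d\alpha/(\sin\alpha\cos\alpha)$, integration gives
\begin{equation}\label{Delta}
0\le\int_0^\infty\Delta\,dx\le-\frac{2\sigma}{1-2\sigma}\ln\cos\alpha_0 .
\end{equation}

Increasing $f$ decreases $v_\ell$, so by Eq.~(\ref{fb}) the linear problem is bracketed by those with friction $f_2$ and $f_3$. These are solvable. With $\zeta=e^{-2bx/3}$ and ${\cal D}=\zeta\,d/d\zeta$, the linearised pendulum equation with friction $f_b$ is
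\begin{equation}
\left[{\cal D}^2-\frac{3{\cal D}}{2b}+\frac{9q}{4b^2}\right]\alpha=\zeta\left[{\cal D}^2-\frac{{\cal D}}{2b}+\frac{9q}{4b^2}\right]\alpha .
\end{equation}
The solution which is regular at $x=0$ is
\[
\alpha=\alpha_0e^{-\sigma x}\,{}_2F_1(p_+,p_-;1/b;1-\zeta),\qquad p_\pm=\frac{6\sigma-1\pm\sqrt{1-36q}}{4b}.
\]
Gauss's formula at $\zeta=0$ gives $\alpha\to\alpha_0C_b\,e^{-\sigma x}$, where
\begin{equation}\label{Cb}
C_b(q)=\frac{\Gamma(1/b)\,\Gamma(3\nu/b)}{\Gamma\!\left(\frac{2+6\nu+\sqrt{1-36q}}{4b}\right)\Gamma\!\left(\frac{2+6\nu-\sqrt{1-36q}}{4b}\right)} .
\end{equation}
Combining this with Eq.~(\ref{Delta}), we have
\begin{equation}\label{Cbounds}
C_3(q)\cot\theta_0\;\le\;C\;\le\;C_2(q)\cot\theta_0\,(\sin\theta_0)^{-2\sigma/(1-2\sigma)} .
\end{equation}

At $A=A_{th}$ we have $\sigma=0.092$, $G=0.967$, $C_3=1.13$ and $C_2=1.15$. For small $\alpha_0$, the ratio of the asymmetry to its threshold value is therefore about $1.1\,\epsilon^{0.092}$. This is $0.7$ for $\Lambda=15$, and it tends to zero as $\Lambda\to\infty$. The condition $A<A_{th}$ is thus not sufficient for the threshold approximation.

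\subsection{The Limit $q\ll1$}

When $q\ln(1/\epsilon)\lesssim1$ the field does not reach the heavy axis. We can then expand in $q$, keeping all orders in $q\ln(1/\epsilon)$ and the full dependence on $\theta_0$.

Iterating Eq.~(\ref{ric}) gives $v=qv_1+q^2\cos2\alpha+O(q^3)$, up to a decaying transient of order $q^2$. Here $v_1'=1-fv_1$ and $v_1(0)=0$. At large $x$ we have $\int_0^xv_1\,dx\to x-c_1$ for some constant $c_1$. Expanding Eq.~(\ref{Cb}) to first order in $q$ bounds this constant by the values of $(3/b)[\psi(3/2b)-\psi(1/b)]$ at $b=3$ and $b=2$, where $\psi$ is the digamma function. Thus $1.16<c_1<1.32$.

In the second term of $v$ we use $q\,dx\simeq-d\ln\tan\alpha$. Integration then gives
\begin{equation}\label{run}
\ln\frac{\tan\alpha}{\tan\alpha_0}=-q(x-c_1)+q\ln\frac{\sin2\alpha}{\sin2\alpha_0}+O(q^2+q^3x).
\end{equation}

To find where this evolution stops, we insert the zeroth-order solution $X=X_1$, $S=-Y_1\sin\tau$ into Eq.~(\ref{sum}), with $\Gamma_\Phi\ll\omega$:
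\begin{equation}
F\simeq Y_1\left[1+qX_1\int_{\tau_1}^\infty\frac{\sin\tau}{\tau^2}d\tau\right]\simeq Y_1\left[1+qX_1(1-\gamma_E-\ln\tau_1)\right],
\end{equation}
where $\gamma_E$ is Euler's constant. To this order the pendulum obeys $dY/d\ln\tau=qXY$. Therefore $F$ equals the pendulum value of $\sin2\alpha$ at $\ln\tau=1-\gamma_E$. Higher orders contain no further large logarithms, because the difference between Eq.~(\ref{stokes}) and the pendulum equation vanishes as $\tau^2$ at small $\tau$. We obtain
\begin{equation}\label{smallq}
F=\sin2\alpha_f,\qquad
\frac{\tan\alpha_f}{(\sin2\alpha_f)^q}=(\chi\epsilon)^q\,\frac{\tan\alpha_0}{(\sin2\alpha_0)^q},\qquad
\chi=e^{c_1+\gamma_E-1}=2.3\pm0.2 .
\end{equation}
The relative error is $O(q^2+q^3\ln(1/\epsilon)+\epsilon)$.

To leading-logarithmic accuracy, $\tan\alpha_f=(\chi\epsilon)^q\tan\alpha_0$. The asymmetry is reduced for initial phases near the heavy axis and enhanced for those near the light axis. The threshold approximation holds for general $\theta_0$ when
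\begin{equation}\label{crit}
\frac{A}{12A_{th}}\,\ln\frac1\epsilon\ll1 .
\end{equation}

\subsection{Log-Periodic Asymmetry: $A>3A_{th}$}

For $q>1/4$ we have $\sigma=\frac12-i\mu$, with $\mu=\sqrt{q-1/4}$, and $\tilde C=C^*$. Eq.~(\ref{main}) becomes
\begin{equation}\label{osc}
F=4\,|C\,G(\sigma)|\,\sqrt\epsilon\;\cos\!\left[\mu\ln\frac1\epsilon+\arg\big(C\,G(\sigma)\big)\right].
\end{equation}
At fixed $q$ and $\theta_0$, the sign of the asymmetry reverses each time $\Lambda$ increases by a factor $e^{\pi/\mu}$. In this range $C$ is defined by Eq.~(\ref{pend}), and we have a closed form for it only at large $q$ and small $\alpha_0$.

In that limit the pendulum starts to swing at $x\ll1$, where $f=1/2x$, so that
\begin{equation}
\alpha=\alpha_0\,\Gamma(\tfrac34)\left(\frac{\sqrt q\,x}{2}\right)^{1/4}J_{-1/4}(\sqrt q\,x).
\end{equation}
This matches onto the WKB solution $\alpha\propto W^{-1/2}\cos(\sqrt q\,x-\pi/8)$, where $W\propto a^3H$. By Eq.~(\ref{xI}) we may take $W=e^xmI/\rho$, which tends to $e^x$ at late times. At early times $\langle\phi^2\rangle$ is $\pi/2K^2$ times the squared amplitude, which gives $W\simeq(8K^2/3\pi)\sqrt{2x/3\pi}=1.344\sqrt x$. Therefore
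\begin{equation}
C\simeq0.477\,\alpha_0\,q^{-1/8}e^{-i\pi/8}.
\end{equation}
Stirling's formula gives $G\simeq\sqrt{2\pi}\,e^{-\pi\mu/2}(2\mu/e)^{i\mu}$, and so
\begin{equation}\label{largeq}
F\simeq5.7\,\alpha_0\,\frac{q^{3/8}}{\sqrt\Lambda}\,e^{-\pi\mu/2}\cos\!\left[\mu\ln\frac{2\mu}{e\,\epsilon}-\frac\pi8\right].
\end{equation}
The limit $\Lambda\to\infty$ is taken first. At fixed $\Lambda$, the exponential eventually falls below the error terms of Eq.~(\ref{main}).

The oscillations of the condensate asymmetry are not exponentially suppressed. From the large-$\tau$ form of Eq.~(\ref{bessel}), their final amplitude is
\begin{equation}\label{amp}
S_\infty\simeq4|C|\,q^{-1/4}\sqrt\epsilon\simeq2.3\,\alpha_0\,\frac{q^{1/8}}{\sqrt\Lambda}.
\end{equation}
The ratio of the envelope of $F$ to $S_\infty$ is $\sqrt{2\pi}\,q^{1/4}e^{-\pi\mu/2}$. This does not involve $C$, and so it holds for any initial phase. Physically, the oscillation frequency $\sqrt{\omega^2+q/t^2}$ varies adiabatically when $q\gg1$, and successive half-cycles then cancel almost exactly.

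\subsection{Comparison with Published Numerical Solutions}

The numerical tests in \cite{lm2} used $m=10^{16}\GeV$, $A^{1/2}=10^{13}\GeV$, $\lambda=0.1$ and $|\sin2\theta_0|=1$. These values give $\Lambda=77$ and $q=0.008$. The function $\sin2\alpha$ is stationary at this phase, and Eq.~(\ref{smallq}) gives $|F|=0.998$. Those tests were therefore insensitive to the precession.

Ref.~\cite{lm1} reported two features above the threshold. The amplitude of the transferred asymmetry levels off at a value nearly independent of $A$, and its oscillations become centred on zero. The first agrees with the factor $q^{1/8}$ in Eq.~(\ref{amp}), although at fixed $q$ we find an amplitude proportional to $m^{1/2}$, in place of the linear dependence suggested there. The second agrees with $|F|\ll S_\infty$.

Ref.~\cite{lm1} took the amplitude to indicate the typical size of the final asymmetry. However, Eq.~(\ref{abel}) shows that for $\Gamma_\Phi\ll\omega$ only the centre of the oscillations survives, and this is exponentially smaller.

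\section{Consistency of the Assumption of a Homogeneous Condensate}

Our results so far, like those of \cite{lm1,lm2}, concern the homogeneous equation (\ref{eom}). An oscillating complex field is known to be unstable to transverse perturbations \cite{gkls,hertz}, and fragmentation can change the asymmetry \cite{la}. Here we estimate its importance using linear Floquet theory with slowly varying coefficients.

Over a few oscillations $\phi=\phi_a\,{\rm cn}(\Omega t)$, with $\Omega^2=m^2+\lambda\phi_a^2$ and squared modulus $k_e^2=\lambda\phi_a^2/2\Omega^2\le1/2$. Neglecting $A$, a transverse mode obeys the Lam\'e equation
\begin{equation}
\delta\ddot\phi_\perp+\left(k^2/a^2+m^2+\lambda\phi^2\right)\delta\phi_\perp=0 .
\end{equation}
The unstable band is $0<k^2/a^2<\lambda\phi_a^2/2$. In this band, Hermite's solution \cite{ww} gives the growth rate
\[
\mu_k=\Omega k_e^2\int_0^{w}\left({\rm cn}^2w'-\langle{\rm cn}^2\rangle\right)dw',
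\]
where $w$ depends on $k$ and lies within a quarter period $K(k_e)$.

On that interval ${\rm cn}\,w\le\cos[\pi w/2K(k_e)]$. We also have $K(k_e)\le1.855$ and $\langle{\rm cn}^2\rangle\ge0.456$. The integral is therefore less than $0.34$, and $\mu_k<0.17\lambda\phi_a^2/\Omega$. With $h=\lambda\phi_a^2/m^2$, we have $H=(m/\Lambda)\sqrt{h(2+h)/12}$ and $|\dot\rho|\ge3H\rho$. The total growth exponent is then bounded by
\begin{equation}
\int\mu_k\,dt<0.17\,\frac{2\sqrt{12}}{3}\,\Lambda\int_0^\infty\frac{\sqrt{1+h}\;dh}{\sqrt h\,(2+h)^{3/2}}\simeq0.75\,\Lambda .
\end{equation}
The radial resonance is considerably weaker \cite{gkls,hertz}.

The initial variance of the resonant modes is at most of order $\lambda\phi_a^2$. We therefore expect the condensate to survive if $\lambda e^{1.5\Lambda}\ll1$. This leaves the window
\begin{equation}\label{window}
1\ll\Lambda\lesssim\tfrac23\ln(1/\lambda),
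\end{equation}
whose upper limit is 14--18 for $\lambda=10^{-9}$--$10^{-12}$.

An example is $\lambda=10^{-11}$, which corresponds to a non-minimal coupling $\xi\sim0.1$, with $m=5\times10^{11}\GeV$ and so $\Lambda\simeq15$. At $A=A_{th}$, Eq.~(\ref{nB}) then gives the observed asymmetry for $T_R\simeq3\times10^9F^{-1/3}\GeV$. The precession thus matters at parameter values where the condensate survives and the asymmetry is realistic.

Conversely, at $\phi_a\sim\phi_*$ the peak growth rate is about $m/10$ while $H=m/2\Lambda$. The growth exponent is therefore at least of order $\Lambda/10$, and homogeneity fails for $\Lambda\gg\ln(1/\lambda)$. The bound $m<2.2\times10^{13}\GeV$ of \cite{lm2} implies $\Lambda>1.1\times10^5\sqrt\lambda$. The value $\lambda\sim10^{-4}$, at which \cite{lm2} finds observable isocurvature, then has $\Lambda>10^3$. In that regime neither the threshold formula nor ours can be relied upon for the physical asymmetry. We have not calculated the asymmetry after fragmentation.

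\section{Baryon Isocurvature Perturbations}

A long-wavelength fluctuation of the initial phase gives $\delta n_B/n_B={\cal R}\,\delta\theta_0$, where ${\cal R}=\partial\ln|F|/\partial\theta_0$. The threshold approximation gives ${\cal R}=2\cot2\theta_0$. In either formalism, the isocurvature power of \cite{lm2} should therefore be multiplied by $({\cal R}\tan2\theta_0)^2/4$.

For $q\ll1$, the leading-logarithmic form of Eq.~(\ref{smallq}) gives
\begin{equation}
{\cal R}=-\frac{2\cos2\alpha_f}{\sin2\theta_0}.
\end{equation}
The phase at which the isocurvature vanishes moves from $\theta_0=\pi/4$ to $\tan\theta_0=(\chi\epsilon)^q$.

For fixed $0<q<1/4$ and fixed $\theta_0$, the zero is absent as $\epsilon\to0$, where $F\propto C$. To show this, let $P(x)=\partial\ln\tan\alpha/\partial\ln\tan\alpha_0$. Differentiating Eq.~(\ref{ric}) with respect to $\ln\tan\alpha_0$ gives
\begin{equation}
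P''+(f-2v\cos2\alpha)P'=v^2\sin^2(2\alpha)\,P,\qquad P(0)=1,\quad P'(0)=0 .
\end{equation}
The right-hand side is positive while $P$ is, so $P$ never decreases. Hence $\partial\ln C/\partial\ln\tan\alpha_0\ge1$, and in this limit
\begin{equation}
|{\cal R}|\ge\frac2{\sin2\theta_0}\ge2 .
\end{equation}
Alignment with the heavy axis therefore does not erase the isocurvature perturbation, since the asymmetry is itself proportional to the remaining misalignment. For $q>1/4$, the response is generically enhanced near the zeros of Eq.~(\ref{osc}).

\section{Conclusions}

We have extended the analytical theory of the inflaton mass term AD mechanism to arbitrary $A/A_{th}$, at leading order in $H_*/m$. The self-interaction rotates the oscillation towards the heavier eigenstate according to the one-parameter equation (\ref{pend}). For a long-lived inflaton the resulting asymmetry is given by Eq.~(\ref{main}).

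The threshold formula is recovered under the condition (\ref{crit}), which is stronger than $A<A_{th}$. Below $3A_{th}$ the asymmetry follows a power law in $\epsilon$, with a coefficient bounded in closed form for every initial phase. Above $3A_{th}$ it changes sign log-periodically, and at large $A/A_{th}$ it is exponentially smaller than the asymmetry oscillations of the condensate. The same dynamics shifts or removes the zero of the isocurvature response.

These results apply to a homogeneous condensate, which we estimate survives in the window (\ref{window}). Models with much larger $\sqrt\lambda\Mp/m$ require a calculation which includes fragmentation.

\end{document}
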